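# Local models without nearby cycles: a short proof of Levin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Levin's theorem that local models for Weil restrictions of tame groups are normal, with reduced special fibre equal to the admissible locus. We find the irreducible components of the special fibre by lifting torus fixed points, using Krull's height theorem. The proof uses no étale sheaves, no coherence conjecture and no product formula for Demazure modules.

## 1. Introduction

Let $K/F$ be a finite extension of $p$-adic fields, possibly wildly ramified. Let $G$ be a connected reductive $K$-group that splits over a tame extension. Fix a parahoric subgroup of $G(K)$ and any geometric conjugacy class $\{\mu\}$ of cocharacters of $\operatorname{Res}_{K/F}G$, with reflex field $E$. Extending work of Pappas and Zhu [PZ], Levin [Le] attaches to these data a flat $O_E$-scheme $M_{\mathcal G}(\mu)$, the local model. We recall its definition in §3.

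**Theorem A** (Levin [Le, §§4.2–4.3]). *Suppose that $p\nmid|\pi_1(G_{\rm der})|$. Then $M_{\mathcal G}(\mu)$ is normal and projective over $O_E$, and its special fibre is reduced and Frobenius split. Its geometric special fibre equals the admissible locus as a scheme, and each geometric irreducible component is normal, Cohen–Macaulay and Frobenius split.*

The introduction of [Le] also calls the special fibre normal. As in the precise statement in [Le, §4.2], this must refer to its geometric components. Already for $\mathrm{GL}_2$, the special fibre can be two lines meeting in a point.

### Earlier proofs

Theorem A has two difficult parts: the special fibre has no components beyond the admissible ones, and it is reduced.

In equal characteristic, Zhu [Zh] proved the first part with nearby cycles and the second with a Frobenius splitting of the whole family. This established the coherence conjecture of Pappas and Rapoport [PR]. Levin deduces Theorem A from that conjecture, the product formula for Demazure modules [FL], and an analysis of determinant line bundles.

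The simplest replacement for Zhu's argument that I know is due to Gleason and Lourenço [GL, §2]. Following Le, Le Hung, Levin and Morra [LLHLM], they use loop rotation to show that the equal characteristic family is unibranch, and they deduce reducedness. As they point out, their proof still depends on nearby cycles, since it takes the first part from [AGLR, Theorem 6.16]. The proof of the first part for Levin's models in [HR1] also uses nearby cycles. To reach Theorem A from [GL, §2], one must still pass to Weil restrictions in mixed characteristic.

The whole local model is now known to be Cohen–Macaulay [HR2, FHLR, HSY]. This is not part of Levin's theorem, and we do not reprove it.

### What is new

1. **The components are found by a dimension count** (Lemma 1, and Step 1 in §4). This replaces all use of nearby cycles. To my knowledge it is the first proof of this part for general tame groups that avoids them.
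2. **The product formula and determinant line bundles are not needed.** We let several points collide in equal characteristic. The passage to mixed characteristic is then constancy of the Hilbert polynomial in one projective embedding.
3. **Unibranchness is read off from a tangent space.** The idea of contracting by loop rotation belongs to [LLHLM] and [GL]. Our version needs no big cell, attractor ind-scheme or perfection.

### What is assumed

From [Le] we take only the definition of the local model. We use standard algebraic geometry, the basic facts about affine flag varieties recalled in §3, and the following theorem.

**Theorem B** (Faltings [Fa]; Pappas–Rapoport [PR, Theorem 8.4, Proposition 9.7]). *Let $k$ be algebraically closed. Let $G'$ be a tamely ramified connected reductive group over $k((u))$ with $\operatorname{char}k\nmid|\pi_1(G'_{\rm der})|$. The Schubert varieties in the partial affine flag varieties of $G'$ are normal and Cohen–Macaulay. In positive characteristic they are compatibly Frobenius split, so every reduced finite union of them is Frobenius split.*

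See also [FHLR, Theorems 4.1 and 4.23]. Theorem B says nothing about degenerations. It predates the proof of the coherence conjecture, and it is also an input to [Zh], [PZ], [Le] and [GL].

## 2. Three lemmas

Let $k=\overline{\mathbb F}_p$. Varieties are integral, separated and of finite type over $k$. A variety is *unibranch* at a closed point if its normalization has exactly one point above it. Equivalently, the completed local ring is a domain [EGA, 7.8.3(vii)].

**Lemma 1 (lifting fixed points).** *Let a torus $S$ act on a variety $X$, and let $t:X\to\mathbb A^1$ be a nonconstant invariant function. Let $y\in X_0=t^{-1}(0)$ be a fixed point with an $S$-stable affine neighbourhood. If $(X_0)_{\rm red}$ is smooth at $y$, then $y$ lies on an irreducible curve of fixed points on which $t$ is nonconstant.*

*Proof.* We may assume that $X$ is affine. Write $\dim X=\ell+1$, so that $X_0$ has pure dimension $\ell$. The ideal of $y$ is spanned by $S$-eigenfunctions. Choose $\ell$ of them, $f_1,\dots,f_\ell$, that give local coordinates on $(X_0)_{\rm red}$ at $y$.

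Let $\Gamma$ be an irreducible component of $V(f_1,\dots,f_\ell)$ through $y$. By Krull's height theorem, $\dim\Gamma\ge1$. But $y$ is isolated in $\Gamma\cap X_0$, so $\Gamma$ is a curve on which $t$ is nonconstant. Since $S$ is connected, it preserves $\Gamma$ and acts trivially on the finite fibres of $t|_\Gamma$. ∎

The next lemma is a tangent space form of the criterion of [LLHLM] used in [GL, §2].

**Lemma 2.** *Let $\mathbb G_m$ act on a variety $X$ with a fixed point $y$. If the weights on $T_yX$ are all positive, or all negative, then $X$ is unibranch at $y$.*

*Proof.* Say that a function $f$ has degree $j$ if $f(r\cdot q)=r^jf(q)$. Inverting the action if necessary, we may assume that $\mathfrak m_y/\mathfrak m_y^2$ lies in positive degrees.

The action lifts to the normalization $\widetilde X$ and fixes each point $\tilde y$ above $y$. By Sumihiro's theorem [Su], a normal variety with a torus action is covered by stable affine opens. So $\tilde y$ has a stable affine neighbourhood $U=\operatorname{Spec}R$ containing no other point above $y$.

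Let $I\subset R$ be the ideal of the scheme-theoretic fibre over $y$. Then $R/I$ is finite-dimensional, and $I^j/I^{j+1}$ is a graded quotient of
$$(R/I)\otimes_k\operatorname{Sym}^j(\mathfrak m_y/\mathfrak m_y^2).$$
Hence there is a $j_0$ such that $I^j/I^{j+1}$ lies in positive degrees for all $j\ge j_0$. Since $\bigcap_j I^j=0$, the subring $R_{\le0}$ injects into $R/I^{j_0}$. It is therefore a finite-dimensional domain, so it equals $k$.

Thus $R=k\oplus R_{>0}$, and $\lim_{r\to0}r\cdot q=\tilde y$ for every $q\in U(k)$. Any two such neighbourhoods meet, because $\widetilde X$ is irreducible. Limits are unique, so there is only one $\tilde y$. ∎

The last lemma is known. Part (a) is a form of Hironaka's lemma, and part (b) is the argument of [AGLR, Lemma 7.26] and [GL, §2].

**Lemma 3.** *Let $C$ be $\mathbb A^1_k$ or the spectrum of a complete discrete valuation ring with residue field $k$. Let $0\in C$ be a closed point, with equation $t=0$. Let $X$ be an integral, separated, flat $C$-scheme of finite type whose fibre $X_0$ is generically reduced. Then $X_0$ is reduced in each of the following cases:*

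*(a) $(X_0)_{\rm red}$ is normal;*

*(b) $C=\mathbb A^1_k$, the scheme $(X_0)_{\rm red}$ is Frobenius split, and $X$ is unibranch at every closed point of $X_0$.*

*Proof.* Let $\pi:\widetilde X\to X$ be the normalization, which is finite. At a generic point of $X_0$, the maximal ideal of $X$ is generated by $t$, so $\pi$ is an isomorphism there. The fibres $\widetilde X_0$ and $X_0$ have the same pure dimension, so generic points of $\widetilde X_0$ map to generic points of $X_0$. Thus $\widetilde X_0$ is generically reduced. As a Cartier divisor in a normal scheme it has no embedded points, so it is reduced.

We obtain a finite birational map $\widetilde X_0\to(X_0)_{\rm red}$. In case (a) it is an isomorphism. In case (b) it is bijective, and it is again an isomorphism because Frobenius split schemes are weakly normal [BK, Proposition 1.2.5].

Hence $\mathcal O_X\to\pi_*\mathcal O_{\widetilde X}$ is surjective modulo $t$. By Nakayama's lemma it is an isomorphism along $X_0$. So $X_0=\widetilde X_0$ is reduced. ∎

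## 3. The setting

From now on we assume $p\nmid|\pi_1(G_{\rm der})|$.

### 3.1. The local model and its group scheme

Let $K_0/F$ be the maximal unramified subextension of $K$, and put $d=[K:K_0]$. Let $Q(u)$ be the minimal polynomial over $K_0$ of a uniformizer of $K$. The construction of [PZ, §4] and [Le, §3] extends the parahoric group scheme to a smooth affine group scheme $\mathcal G$ over $O_{K_0}[u]$ with connected fibres.

Consider the ind-scheme over $O_{K_0}$ of $\mathcal G$-torsors on the $u$-line with a trivialization away from $Q=0$. Its Weil restriction to $O_F$ has generic fibre $\mathrm{Gr}_{\operatorname{Res}_{K/F}G}$. By definition, $M_{\mathcal G}(\mu)$ is the closure, over $O_E$, of the Schubert variety of $\{\mu\}$.

Let $F'$ be a sufficiently large finite extension of the completed maximal unramified extension of $E$. Let $O$ be its ring of integers, with residue field $k$. Flat closure commutes with flat base change and with products. So $M_{\mathcal G}(\mu)\otimes O$ is a product indexed by the $F$-embeddings $K_0\to F'$. **Fix one embedding and write $M$ for the corresponding factor.**

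After base change to $O[u]$, the group $\mathcal G$ is given by the following data:

- a pinned split group $H$ over $O$, with maximal torus $T$, roots $\Phi$, Weyl group $W$, and sum of positive roots $2\rho$;
- an integer $e$ prime to $p$, and a pinned automorphism $\sigma$ with $\sigma^e=1$;
- a point $x\in X_*(S)_{\mathbb R}$, where $S\subset T$ is the subtorus with $X_*(S)=X_*(T)^\sigma$.

Put $v^e=u$ and fix a primitive $e$-th root of unity $\zeta$. Let $\gamma$ act by $\sigma$ on $H$ and by $v\mapsto\zeta v$. Let $\mathcal H_x$ be the Bruhat–Tits model of $H$ over $O[v]$, built from $T$ and the root groups $v^{\lceil-\alpha(x)\rceil}U_\alpha$. It equals $H$ away from $v=0$. By construction,
$$\mathcal G=\big((\operatorname{Res}_{O[v]/O[u]}\mathcal H_x)^\gamma\big)^\circ ,$$
where $\circ$ denotes the fibrewise neutral component.

In particular, $\mathcal G$ contains the constant torus $S$. Since $\operatorname{Res}_{O[v]/O[u]}T$ has connected fibres, there is also a norm homomorphism
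$$\mathrm{Nm}=\prod_{j=0}^{e-1}\gamma^j:\operatorname{Res}_{O[v]/O[u]}T\longrightarrow\mathcal G .$$
No root is trivial on $S$, because the sum of the positive coroots lies in $X_*(S)$.

### 3.2. The affine flag variety

The group $\mathcal P=\mathcal G_{k[[u]]}$ is a parahoric model of $G^\flat=\mathcal G_{k((u))}$. The torus $S$ is maximal split in $G^\flat$, with relative Weyl group $W^\sigma$. Let $\mathrm{Fl}=LG^\flat/L^+\mathcal P$, with base point $o$. We recall its basic structure; see [PR] and [Ri].

The ind-scheme $\mathrm{Fl}$ is ind-projective, and each closed subscheme of finite type meets finitely many $L^+\mathcal P$-orbits. Call $n\cdot o$ an *apartment point* if $n\in G^\flat(k((u)))$ normalizes $S$. Apartment points are fixed by $S$. By the Bruhat decomposition, each orbit contains a finite, nonzero number of them.

Put $\mathfrak h=\operatorname{Lie}H_k$, with $S$-weight spaces $\mathfrak h_a$. Then $\mathfrak g=\operatorname{Lie}G^\flat=\mathfrak h((v))^\gamma$ is the completed sum of the spaces $\mathfrak g_{a,m}=(v^m\mathfrak h_a)^\gamma$. For $x'\in X_*(S)_{\mathbb R}$ put
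$$\mathfrak p_{x'}=\prod_{\langle a,x'\rangle+m\ge0}\mathfrak g_{a,m}.$$
Then $\operatorname{Lie}\mathcal P=\mathfrak p_x$ and $\operatorname{Ad}(n)\mathfrak p_x=\mathfrak p_{nx}$, where $n$ acts on the apartment $X_*(S)_{\mathbb R}$ as usual. At $y=n\cdot o$ we have
$$T_y\mathrm{Fl}=\mathfrak g/\mathfrak p_{nx},\qquad \dim L^+\mathcal P\cdot y=\dim\mathfrak p_x/(\mathfrak p_x\cap\mathfrak p_{nx}).\tag{1}$$
The second formula is the usual count of affine roots. It says that the differential of the orbit map has rank equal to the dimension of the orbit.

For $\nu\in X_*(T)$ put $\tau_\nu=\mathrm{Nm}(\nu(v))$ and $y_\nu=\tau_\nu\cdot o$. In the Iwahori–Weyl group, $\tau_\nu$ represents translation by the class of $\nu$ in $X_*(T)_\sigma$. We need the standard length formula for translations.

**Lemma 4.** *For each $\nu$ there is $w\in W^\sigma$ with $\dim L^+\mathcal P\cdot y_\nu=\langle2\rho,w\nu\rangle$.*

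*Proof.* Put $\nu^\diamond=\frac1e\sum_j\sigma^j\nu$. For a root $\alpha$, the element $\alpha(\tau_\nu)$ is a nonzero constant times $v^{e\langle\alpha,\nu^\diamond\rangle}$. So on the $a$-weight space of $\mathfrak g$, the determinant of $\operatorname{Ad}\tau_\nu$ has $u$-adic valuation $\langle a,\nu^\diamond\rangle\dim\mathfrak h_a$. The lattices cut out in this space by $\mathfrak p_x$ and $\mathfrak p_{\tau_\nu x}$ are nested. By (1), the orbit therefore has dimension
$$\sum_{\alpha\in\Phi}\max(0,\langle\alpha,\nu^\diamond\rangle).$$
Let $w\in W$ be the shortest element with $w\nu^\diamond$ dominant. It is unique, hence fixed by $\sigma$. The sum equals $\langle2\rho,w\nu^\diamond\rangle=\langle2\rho,w\nu\rangle$. ∎

### 3.3. Moving the roots of $Q$

We use the Beilinson–Drinfeld Grassmannian with $d$ points. Put
$$B=\operatorname{Spec}O[t_1,\dots,t_d],\qquad D=\prod_{i=1}^d(u-t_i^e).$$
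For a ring $R$ over $B$, let $\widehat R$ be the $D$-adic completion of $R[u]$. Let $\mathrm{Gr}(R)$ classify $\mathcal G$-torsors on $\widehat R$ with a trivialization over $\widehat R[1/D]$. By Beauville–Laszlo gluing, one may equally use $R[u]$ in place of $\widehat R$. The group $L^+\mathcal G(R)=\mathcal G(\widehat R)$ acts on $\mathrm{Gr}$, and every element of $\mathcal G(\widehat R[1/D])$ defines a point of $\mathrm{Gr}(R)$.

There is a closed embedding $\mathcal G\to\mathrm{GL}_h$ with quasi-affine quotient [PZ, Corollary 11.7]. As usual, it gives an immersion of $\mathrm{Gr}$ into the ind-scheme of lattices; see the proof of [PR, Theorem 1.4].

Let $\mathrm{Gr}_N\subset\mathrm{Gr}$ be the closed subscheme where the lattice lies between $D^N\widehat R^h$ and $D^{-N}\widehat R^h$. Plücker coordinates make $\mathrm{Gr}_N$ a locally closed subscheme of a projective space $\mathbb P_B$ on which $S$ acts linearly. The group $L^+\mathcal G$ acts on $\mathrm{Gr}_N$ through the smooth $B$-group
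$$J(R)=\mathcal G(R[u]/D^{2N}).$$

Let $b_0\in B(k)$ be the origin. The fibre of $\mathrm{Gr}$ at $b_0$ is $\mathrm{Fl}$.

Let $B^\circ\subset B$ be the open set where all $t_i$, and all $t_i^e-t_j^e$ with $i\ne j$, are invertible. Over $B^\circ$ we have $\widehat R=\prod_iR[[u-t_i^e]]$. The cover $v^e=u$ splits over the $i$-th factor. Its branch through $v=t_i$ identifies that factor with $R[[z_i]]$, where $z_i=v-t_i$, and identifies $\mathcal G$ with $H$ there. Thus
$$\mathrm{Gr}|_{B^\circ}=\mathrm{Gr}_H^d\times_O B^\circ,\qquad L^+\mathcal G|_{B^\circ}=(L^+H)^d\times_O B^\circ,\tag{2}$$
and $S$ acts diagonally.

For $\lambda=(\lambda_1,\dots,\lambda_d)\in X_*(T)^d$, the loop
$$\prod_i\mathrm{Nm}\big(\lambda_i(v-t_i)\big)=\prod_{i=1}^d\prod_{j=0}^{e-1}(\sigma^j\lambda_i)(\zeta^jv-t_i)$$
defines a section $s_\lambda:B\to\mathrm{Gr}$, as in [Zh] and [Le]. Over $B^\circ$, the element $\zeta^jv-t_{i'}$ is a unit in $R[[z_i]]$ unless $(i',j)=(i,0)$. Therefore
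$$s_\lambda|_{B^\circ}=z^\lambda:=(\lambda_i(z_i))_i,\qquad s_\lambda(b_0)=y_{\lambda_1+\dots+\lambda_d}.\tag{3}$$

### 3.4. Two degenerations

Choose $\theta_i\in O$ with $Q=\prod_i(u-\theta_i^e)$. At $t_i=\theta_i$, the isomorphism (2) is the identification of the generic fibre used to define the local model, up to a change of loop coordinates. Such a change preserves Schubert varieties. The class $\{\mu\}$ becomes a tuple $(\mu_1,\dots,\mu_d)$ of dominant cocharacters of $T$. Put
$$|\mu|=\mu_1+\dots+\mu_d,\qquad \ell=\langle2\rho,|\mu|\rangle.$$
The *admissible locus* is the reduced subscheme
$$A=\bigcup_{w\in W^\sigma}\overline{L^+\mathcal P\cdot y_{w|\mu|}}\ \subset\ \mathrm{Fl}.$$
By the closure relations, it is the union of the Schubert varieties indexed by the $|\mu|$-admissible set. The admissible locus of Theorem A is the product of these loci over the embeddings of $K_0$.

Let $Y_i\subset\mathrm{Gr}_{H,O}$ be the closure of the Schubert variety of $\mu_i$ over $F'$. Put $Y=\prod_iY_i$, which is flat and projective over $O$. The following fact goes back to [Fa].

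**Lemma 5.** *The fibre $Y_k$ is the product of the Schubert varieties of the $\mu_i$ over $k$. In particular, it is a variety of dimension $\ell$.*

*Proof.* Iwahori cells and Demazure resolutions for the split group $H$ are defined over $O$. The scheme $Y_i$ is the image of a Demazure scheme, so $(Y_{i,k})_{\rm red}$ is the Schubert variety of $\mu_i$. This is normal by Theorem B. The open cell of $Y_i$ is an affine space over $O$, so $Y_{i,k}$ is generically reduced. Apply Lemma 3(a). ∎

Fix $N$ with $Y\times_OB^\circ\subset\mathrm{Gr}_N$. Choose $c_1,\dots,c_d\in k^\times$ with distinct $e$-th powers. We consider two curves $C\to B$:
$$C=\operatorname{Spec}O,\quad t_i=\theta_i;\qquad\text{and}\qquad C=\operatorname{Spec}k[t],\quad t_i=c_it.$$
Each has one point $0$ mapping to $b_0$, and $C\setminus0$ maps to $B^\circ$.

Let $X_C$ be the closure of $Y\times_O(C\setminus0)$ in $\mathrm{Gr}\times_BC$. It is integral and flat over $C$. **For the first curve, $X_C$ is the local model $M$. For the second, we call it $X$.** Both special fibres $M_0$ and $X_0$ are closed subschemes of $\mathrm{Fl}$.

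**Lemma 6.** *For both curves, $X_C$ is stable under $J_C$ and projective over $C$, and its fibre over $0$ contains $A$.*

*Proof.* Stability holds over $C\setminus0$ by (2). It extends over $C$ because $J_C\times_CX_C$ is flat over $C$.

For $w\in W^\sigma$, take $\lambda=(w\mu_i)_i$. By (3), the section $s_\lambda$ lies in $X_C$ over $C\setminus0$, hence over $C$. So $(X_C)_0$ contains $y_{w|\mu|}$, and by stability it contains $A$.

The scheme $X_C$ is open in its closure $\overline X$ in $\mathbb P_C$, and the two agree over $C\setminus0$. The fibre $(X_C)_0$ is proper because $\mathrm{Fl}$ is ind-projective. It is thus a nonempty open and closed subset of $\overline X_0$. The generic fibre is geometrically integral, so $\overline X_0$ is connected by Zariski's connectedness theorem. Hence $X_C=\overline X$. ∎

## 4. The special fibre in equal characteristic

**Proposition 7.** *$X_0=A$ as schemes.*

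For $d=1$ this is Zhu's geometric form of the coherence conjecture over $k$.

*Proof.* Here $C=\mathbb A^1_k$. The variety $X$ has dimension $\ell+1$, and $X_0$ has pure dimension $\ell$.

**Step 1: $(X_0)_{\rm red}=A$.** Let $Z$ be an irreducible component of $X_0$. The fibre $X_0$ is a finite union of orbits of the connected group $L^+\mathcal P$. So $Z$ is the closure of an orbit that is open in $X_0$.

Choose an apartment point $y$ in this orbit. It is fixed by $S$, and $(X_0)_{\rm red}$ is smooth at $y$. It has an $S$-stable affine neighbourhood in $X\subset\mathbb P_C$, namely the nonvanishing locus of a suitable $S$-eigensection of $\mathcal O(1)$. By Lemma 1, $y$ lies in the closure of the set of fixed points of
$$X\setminus X_0=Y_k\times(C\setminus0).$$

The Iwahori cells of $\mathrm{Gr}_{H,k}$ are affine spaces on which $T$ acts linearly through roots, and no root is trivial on $S$. So the $S$-fixed points of $Y_k$ are the finitely many points $z^\lambda$ that it contains. These satisfy $w\lambda_i\le\mu_i$ in the dominance order, for all $i$ and all $w\in W$. By (3), for one such $\lambda$ we have
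$$y=s_\lambda(0)=y_\nu,\qquad \nu=\lambda_1+\dots+\lambda_d.$$

Lemma 4 now gives $w\in W^\sigma$ with
$$\sum_i\langle2\rho,\mu_i\rangle=\ell=\dim Z=\sum_i\langle2\rho,w\lambda_i\rangle.$$
Each $\mu_i-w\lambda_i$ is a sum of positive coroots, and $2\rho$ is positive on every positive coroot. Hence $w\lambda_i=\mu_i$ for all $i$. So $\nu=w^{-1}|\mu|$ and $Z\subset A$. Lemma 6 gives the reverse inclusion.

**Step 2: $X$ is unibranch at every closed point of $X_0$.** Loop rotation $v\mapsto rv$ defines an action of $\mathbb G_m$ on $\mathcal G_{k[u^{\pm1}]}$, covering $u\mapsto r^eu$. It extends to $\mathcal G_{k[u]}$, as in [Zh, §5]. Indeed, by smoothness, the functions on $\mathcal G_{k[u]}$ are those functions on $\mathcal G_{k[u^{\pm1}]}$ that take integral values on the parahoric subgroup $\mathcal P(k[[u]])$. Every $r\in k^\times$ preserves this subgroup, so these functions form a graded subring.

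Rotation therefore acts on $\mathrm{Gr}\times_BC$, commuting with $S$. On loops it sends $g(v)$ to $g(rv)$. Since
$$rv-c_it=r\,(v-c_it/r),$$
it covers the action $t\mapsto t/r$ on $C$. Over $C\setminus0$ it rescales each coordinate $z_i$ in (2). This preserves $Y_k$, so $S\times\mathbb G_m$ acts on $X$. This connected group permutes the finitely many apartment points of $X_0$, so it fixes each of them.

Let $y=n\cdot o$ be one of these points. There is an equivariant exact sequence
$$0\to T_yX_0\to T_yX\to T_0C.$$
By (1), $T_yX_0\subset\mathfrak g/\mathfrak p_{nx}$. So its weights $(a,m)$ satisfy $\langle a,nx\rangle+m<0$. The weight of $T_0C$ is $(0,-1)$, which satisfies the same inequality.

Thus $(nx,1)$ pairs negatively with the finitely many weights of $T_yX$. So does any nearby rational vector, and hence some cocharacter of $S\times\mathbb G_m$. By Lemma 2, $\widehat{\mathcal O}_{X,y}$ is a domain.

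Every closed point of $X_0$ has the form $gy$, with $y$ an apartment point and $g\in J_{b_0}(k)$. By smoothness, $g$ lifts to a section of $J_C$ over $k[[t]]$. This section acts on $X\times_C\operatorname{Spec}k[[t]]$ and identifies the completed local rings at $y$ and $gy$. So $X$ is unibranch at $gy$.

**Step 3: $X_0$ is generically reduced.** (Compare [Ri, Corollary 2.14].) Let $Z$ and $y=s_\lambda(0)$ be as in Step 1. Consider the orbit map over $C$,
$$f:J_C\to X,\qquad g\mapsto g\cdot s_\lambda,$$
at the identity element $1$ over $0$. By (1), its differential has rank $\ell$ along the fibre. Since $t\circ f$ is smooth, $df_1$ has rank $\ell+1$.

Choose a smooth locally closed subvariety $V\subset J_C$ through $1$, of dimension $\ell+1$, such that $df_1$ is injective on $T_1V$. Then
$$\widehat{\mathcal O}_{X,y}\to\widehat{\mathcal O}_{V,1}$$
is surjective. Both rings have dimension $\ell+1$, and the source is a domain by Step 2. So the map is an isomorphism, and $X$ is smooth at $y$. Moreover $dt\neq0$ at $y$, because the section $s_\lambda$ passes through $y$. Hence $X_0$ is smooth at $y\in Z$.

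**Step 4: $X_0$ is reduced.** By Step 1 and Theorem B, $(X_0)_{\rm red}=A$ is Frobenius split. By Steps 2 and 3, Lemma 3(b) applies. ∎

## 5. Proof of Theorem A

The closed subscheme $Y\times_OB^\circ\subset\mathbb P_{B^\circ}$ is flat over the connected scheme $B^\circ$. So all its fibres have the same Hilbert polynomial. By Lemma 6, $M$ and $X$ are flat and projective over their base curves. Hence their special fibres
$$M_0,\ X_0\subset\mathbb P_{b_0}$$
both have this Hilbert polynomial.

By Proposition 7 and Lemma 6, $X_0=A\subset M_0$. The ideal sheaf of $A$ in $M_0$ thus has Hilbert polynomial zero, so it vanishes. Therefore
$$M_0=A.$$

Now take the product over the embeddings of $K_0$. The scheme $M_{\mathcal G}(\mu)$ is projective, since this holds after the faithfully flat base change to $O$, and its geometric special fibre is the admissible locus.

This fibre is reduced, and it is Frobenius split by Theorem B. Its irreducible components are products of Schubert varieties over $k$. By Theorem B they are normal, Cohen–Macaulay and Frobenius split.

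Reducedness descends to the residue field of $E$. So does Frobenius splitting. Indeed, a projective scheme $Z$ over a perfect field is split exactly when evaluation at $1$,
$$\operatorname{Hom}(\mathrm{Fr}_*\mathcal O_Z,\mathcal O_Z)\to H^0(Z,\mathcal O_Z),$$
is surjective, and this can be checked over the algebraic closure.

Finally, $M_{\mathcal G}(\mu)$ is flat over $O_E$, its generic fibre is normal by Theorem B, and its special fibre is reduced. At a generic point of the special fibre, the local ring is therefore a discrete valuation ring. At every other point of that fibre, it has depth at least two. By Serre's criterion, $M_{\mathcal G}(\mu)$ is normal. ∎

## References

- [AGLR] J. Anschütz, I. Gleason, J. Lourenço, T. Richarz, *On the $p$-adic theory of local models*, arXiv:2201.01234.
- [BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Progr. Math. 231, Birkhäuser, 2005.
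- [EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).
- [Fa] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003).
- [FHLR] N. Fakhruddin, T. Haines, J. Lourenço, T. Richarz, *Singularities of local models*, arXiv:2208.12072.
- [FL] G. Fourier, P. Littelmann, *Tensor product structure of affine Demazure modules and limit constructions*, Nagoya Math. J. 182 (2006).
- [GL] I. Gleason, J. Lourenço, *Tubular neighborhoods of local models*, arXiv:2204.05526.
- [HR1] T. Haines, T. Richarz, *The test function conjecture for local models of Weil-restricted groups*, arXiv:1805.07081.
- [HR2] T. Haines, T. Richarz, *Normality and Cohen–Macaulayness of parahoric local models*, arXiv:1903.10585.
- [HSY] X. He, F. Schremmer, Q. Yu, *Cohen–Macaulayness of local models via shellability of the admissible set*, arXiv:2603.05875.
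- [Le] B. Levin, *Local models for Weil-restricted groups*, Compos. Math. 152 (2016), arXiv:1412.7135.
- [LLHLM] D. Le, B. V. Le Hung, B. Levin, S. Morra, *Local models for Galois deformation rings and applications*, Invent. Math. 231 (2023).
- [PR] G. Pappas, M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008), arXiv:math/0607130.
- [PZ] G. Pappas, X. Zhu, *Local models of Shimura varieties and a conjecture of Kottwitz*, Invent. Math. 194 (2013).
- [Ri] T. Richarz, *Affine Grassmannians and geometric Satake equivalences*, Int. Math. Res. Not. (2016), arXiv:1311.1008.
- [Su] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974).
- [Zh] X. Zhu, *On the coherence conjecture of Pappas and Rapoport*, Ann. of Math. 180 (2014), arXiv:1012.5979.
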